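# Waves Through Disordered Systems With Time-Reversal Symmetry: Exact Distributions Of Intensity And Transmission

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We find the exact probability distributions of the intensity and the total transmission of scalar waves crossing a disordered waveguide with time-reversal symmetry, in the Dorokhov–Mello–Pereyra–Kumar model. The formulas hold for every length and every number of modes $N\ge2$, and so cover the ballistic, diffusive and localized regimes. The exact crossover was previously available only when time-reversal symmetry is broken. One explicit weight function determines both distributions, all their moments, and the mean and variance of the conductance. For thick waveguides we prove that neither distribution has the proposed universal form $x^\alpha e^{-x^\mu}$ at any length.

## INTRODUCTION

Disorder can stop the diffusion of a wave and localize it [1]. In a waveguide with $N$ modes and mean free path $l$, this happens when the length $L$ exceeds about $Nl$. Near that length the transmitted flux fluctuates as much as its mean, and a description of transport requires entire probability distributions.

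Cwilich and Zypman [2] fitted simulated distributions of intensity, transmission and conductance to one family, $Y_U(x)\propto x^\alpha e^{-x^\mu}$, and computed moments from the fits. In multiple-scattering theory, the distributions of intensity and transmission were derived for $L\ll Nl$ in [3,4]. Van Langen, Brouwer and Beenakker [5] obtained the whole crossover for $N\to\infty$, but had to assume broken time-reversal symmetry. That case has a determinantal solution [6], which is also the basis of recent rigorous work [7].

Ordinary optical and microwave samples [8] do have time-reversal symmetry. For this class, [5] gives the diffusive and localized limits only. The joint law of the transmission eigenvalues has a formal expression in spherical functions [9]. Fourier analysis of the supersymmetric sigma model gives the first two conductance moments for $N\to\infty$ [10]. To our knowledge, the distributions of intensity and transmission in the crossover have not been found.

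Here we compute them for finite $N$ and for $N\to\infty$. The generating function we evaluate is a specialization of the one introduced by Rejaei and by Brouwer and Frahm [11]. We expand it in spherical functions with only two free parameters, and the disorder average of each term is then a finite sum. For the conductance we obtain two moments, but not the full distribution.

## BASIC CONFIGURATION

Let $E_{ab}$ be the amplitude for transmission from mode $a$ to mode $b$ of a lossless waveguide. The intensity, transmission and conductance are

$$I_{ab}=|E_{ab}|^2,\qquad T_a=\sum_b I_{ab},\qquad g=\sum_a T_a .$$

We use the standard model of a weakly disordered waveguide [12]. In it $E=U\,\mathrm{diag}(\sqrt{\tau_n})\,U'$, where $U$ and $U'$ are uniform on $U(N)$ and independent of each other and of the $\tau_n$. The variables $\lambda_n=1/\tau_n-1=\sinh^2x_n$ start at zero and diffuse, in the time $t=2L/[(N+1)l]$, with generator

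$$\mathcal L=\sum_n\Big[\lambda_n(1+\lambda_n)\partial_n^2+\Big(1+2\lambda_n+\sum_{n'\ne n}\frac{\lambda_n(1+\lambda_n)}{\lambda_n-\lambda_{n'}}\Big)\partial_n\Big].\tag{1}$$

Angle brackets denote the average at a fixed $t>0$, and $N\geq 2$ throughout.

This model includes all orders of scattering and adds the fluxes of different modes. The simulations of [2] use Kirchhoff diffraction and add amplitudes. Our results therefore bear on the universality of $Y_U$, and not on the quality of those particular fits.

## RESULTS

Write $P_k$ for the Legendre function $P_{-1/2+ik}$, and put $d\nu(k)=k\tanh(\pi k)\,dk$. Integrals over $k$ and $q$ run from $0$ to $\infty$. On functions of $\xi=(\xi_1,\xi_2)$ define the four-term difference operator

$$D[c]f(\xi)=\sum_{\epsilon_1,\epsilon_2=\pm1}\Big(1+\frac1{\epsilon_1\xi_1+\epsilon_2\xi_2}\Big)c(\epsilon_1\xi_1)\,c(\epsilon_2\xi_2)\,f(\xi+\epsilon).\tag{2}$$

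Let $D_0=D[1/y]$, and for $j\ge1$ let $D_j=D[c_j]$ with

$$c_j(y)=\frac{y-1}{(y-j)(y+j+1)}.$$

With $\Gamma_n(\xi)=\prod_{i=1,2}\Gamma\big(\frac{n+\xi_i}2\big)\Gamma\big(\frac{n-\xi_i}2\big)$, set

$$f_j(\xi)=R_j(\xi)\,e^{\frac t4[\xi_1^2+\xi_2^2-j^2-(j+1)^2]},\qquad R_j(\xi)=\frac{4^N\,\Gamma_{N+1}(\xi)}{2\pi\,(N-1-j)!\,(N+j)!}.\tag{3}$$

The weight that determines the statistics is

$$w(k,q)=\frac14\sum_{j=1}^{N-1}j(j+1)(2j+1)\,(D_0D_jf_j)\big(i(k+q),\,i(k-q)\big),\qquad W(k)=\int w(k,q)\,d\nu(q).\tag{4}$$

Its apparent singularities cancel, and it has Gaussian decay.

**Generating function.** Let $u=\cosh\theta$, $v=\cosh\theta'$ and $1+2z_\pm=\cosh(\theta\pm\theta')$, with $\theta,\theta'$ real. Then

$$\Big\langle\prod_n\big[(1+z_+\tau_n)(1+z_-\tau_n)\big]^{-1/2}\Big\rangle=\iint w(k,q)\,P_k(u)P_q(v)\,d\nu(k)\,d\nu(q).\tag{5}$$

**Distributions.** On $0<s<1$, the probability density of $T_a$ (take $N'=1$) and that of $I_{ab}$ (take $N'=N$) are

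$$\begin{aligned}p(s)={}&\frac{\Gamma(N)\Gamma(N')}{\pi\,\Gamma(N+N'-1)}(1-s)^{N+N'-2}\int dk\,k\sinh(\pi k)\,W(k)\,s^{-1/2+ik}\\&\times{}_2F_1\big(N-\tfrac12+ik,\;N'-\tfrac12+ik;\;N+N'-1;\;1-s\big).\end{aligned}\tag{6}$$

**Thick waveguides.** Let $N\to\infty$ at fixed $t$. In (3) and (4) this replaces $R_j$ by $1$ and extends the sum to all $j\geq1$. The densities of $NT_a$ and $N^2I_{ab}$ converge in $L^1$ to

$$\begin{aligned}p_T(s)&=\frac{e^{-s/2}}{\pi^{3/2}\sqrt s}\int dk\,k\sinh(\pi k)\,W(k)\,K_{ik}(s/2),\\ p_I(s)&=\frac{2}{\pi\sqrt s}\int dk\,k\sinh(\pi k)\,W(k)\,K_{2ik}(2\sqrt s),\end{aligned}\tag{7}$$

where $K$ is the Macdonald function. The density $p_I$ is bounded, and as $s\to\infty$

$$p_T(s)\sim \frac Cs\,e^{-s},\qquad p_I(s)\sim\frac{\sqrt\pi\,C}{s^{3/4}}\,e^{-2\sqrt s},\qquad C=\frac1\pi\int dk\,k\sinh(\pi k)\,W(k)>0.\tag{8}$$

The exponents are the same as those found in [5] for broken symmetry.

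It follows that neither density is a rescaled $Y_U$, for any $t$. The tail of $p_T$ would force $\mu=1$ and $\alpha=-1$, which is not normalizable. The tail of $p_I$ would force $\mu=1/2$ and $\alpha=-3/4$, which is unbounded at the origin.

## ANALYSIS OF THE GENERATING FUNCTION

The transfer matrix $M$ lies in $Sp(2N,\mathbb R)$, whose maximal compact subgroup is $U(N)$. Its radial part is $\mathrm{diag}(e^x,e^{-x})$. The Weyl group consists of signed permutations, and the half-sum of positive roots is $\rho=(N,\dots,1)$.

For $m=0,1$ and $\xi\in\mathbb C^N$, let $\varphi^m_\xi(x)$ be the spherical function for the character $\det^m$ of $U(N)$. We use the following standard facts [13,14].

- The function $\varphi^m_\xi$ is the diagonal matrix element of the $\det^m$ vector in the principal series with parameter $\xi$. It is entire and Weyl invariant in $\xi$. It is the only joint eigenfunction of the invariant differential operators that has these eigenvalues, transforms by $\det^m$ on both sides, and equals $1$ at $x=0$.

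- For $\xi_1>\dots>\xi_N>0$ and $x\to\infty$ in the positive chamber, $\varphi^m_\xi\sim\gamma_m(\xi)e^{(\xi-\rho)\cdot x}$. Up to a constant independent of $m$ and $\xi$,
$$\gamma_m(\xi)=\prod_i\frac{2^{-\xi_i}\Gamma(\xi_i)}{\Gamma\big(\frac{\xi_i+1+m}2\big)\Gamma\big(\frac{\xi_i+1-m}2\big)}\prod_{i<i',\,\pm}\frac{\Gamma\big(\frac{\xi_i\pm\xi_{i'}}2\big)}{\Gamma\big(\frac{\xi_i\pm\xi_{i'}+1}2\big)}.\tag{9}$$

- If $H(M)$ is the logarithm of the diagonal Iwasawa factor, then
$$\varphi^0_\xi=\int_{U(N)}e^{(\xi-\rho)\cdot H(MU)}\,dU.\tag{10}$$
Also $|\varphi^0_\xi|\le1$ when $\mathrm{Re}\,\xi$ lies in the convex hull of the Weyl orbit of $\rho$.

The operator (1) is one quarter of the radial Laplacian [9,15]. Its heat kernel has Gaussian decay in $x$, and

$$\langle\varphi^0_\xi\rangle=e^{\frac t4(\xi\cdot\xi-\rho\cdot\rho)}.\tag{11}$$

The quantity averaged in (5) is $h^2B$, where

$$h=\prod_n\cosh x_n,\qquad B=\prod_n\big[(1+\lambda_n+z_+)(1+\lambda_n+z_-)\big]^{-1/2}.$$

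We first find how $h$ multiplies a spherical function, then expand $B$, and finally average.

**Multiplication by $h$.** Wherever the denominators are nonzero,

$$h\,\varphi^m_\xi=\sum_{\epsilon\in\{\pm1\}^N}V_m(\epsilon_1\xi_1,\dots,\epsilon_N\xi_N)\,\varphi^{1-m}_{\xi+\epsilon},\qquad V_m(y)=\prod_i\frac{y_i+1-m}{2y_i}\prod_{i<i'}\Big(1+\frac1{y_i+y_{i'}}\Big).\tag{12}$$

Rules of this kind, and the method of proof, are known [16]. We give the argument for the case needed here.

The representation $\Lambda^N\mathbb C^{2N}$ contains a vector on which $U(N)$ acts by $\det^{1-2m}$, and its diagonal matrix element is $h$. So $h\varphi^m_\xi$ is a matrix element of a $\det^{1-m}$ vector in the tensor product with the principal series. This tensor product is filtered by principal series with parameters $\xi+\epsilon$, where $\epsilon\in\{0,\pm1\}^N$ runs over the weights of $\Lambda^N\mathbb C^{2N}$.

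Apply Frobenius reciprocity on the subgroup $\{\pm1\}^N$ of $U(N)$. A quotient contains $\det^{1-m}$ exactly when every $\epsilon_i$ is odd, and then contains it once. These $2^N$ weights are simple, and for generic $\xi$ they give distinct Casimir eigenvalues. The vector therefore splits into joint eigenvectors, and $h\varphi^m_\xi$ is a linear combination of the $\varphi^{1-m}_{\xi+\epsilon}$.

Each coefficient is isolated by applying a polynomial in the Casimir operator at the identity, so it is rational in $\xi$. Letting $x\to\infty$ shows that the coefficient for $\epsilon=\mathbf 1=(1,\dots,1)$ is $2^{-N}\gamma_m(\xi)/\gamma_{1-m}(\xi+\mathbf 1)$. By (9) this is $V_m(\xi)$. Weyl invariance gives the other coefficients, which proves (12).

**Expansion of $B$.** This step is an explicit instance of Howe duality between $Sp(2N,\mathbb R)$ and $O(2,2)$ [17]. Let $X$ be a real $2N\times2$ matrix, and let $\omega(X)$ be the symplectic product of its columns. Let $S$ be a positive $2\times2$ matrix with eigenvalues $\eta e^{\pm\theta}$, and put $v=(1+\zeta^2+\eta^2)/2\eta$ with $\zeta$ real. Then

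$$B=\frac{(4\eta)^N}{\pi^{2N}}\int dX\,\exp\big[-\|MX\|^2-\mathrm{tr}(XSX^{T})+2i\zeta\,\omega(X)\big].\tag{13}$$

To see this, take $M$ and $S$ diagonal. Each mode contributes two $2\times2$ blocks, with determinants $2\eta[v+\cosh(2x_n\pm\theta)]$. Their product is $16\eta^2(1+\lambda_n+z_+)(1+\lambda_n+z_-)$.

Regard $\zeta+i\eta$ as a point of the hyperbolic plane. For any radial function $\phi$,

$$\int_1^\infty\phi(v)P_q(v)\,dv=\frac1{2\pi}\int\phi(v)\,\eta^{1/2+iq}\,\frac{d\zeta\,d\eta}{\eta^2}.$$

The matrices $S/\eta$ form a second hyperbolic plane, with radial variable $u$ and height $\eta/S_{22}$, and the same formula applies there.

We use these to compute $\widehat B=\iint B\,P_k(u)P_q(v)\,du\,dv$. It converges absolutely, since $B\le[2/(u+v)]^N$. The integral over $\zeta$, done first, produces $\delta(\omega)$, and the remaining integrals converge absolutely.

On $\omega=0$ write $X=UX_0A$. Here $U\in U(N)$, the columns of $X_0$ are the first two basis vectors, and $A$ is upper triangular with positive diagonal $a_1,a_2$. Polar coordinates give

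$$\delta(\omega)\,dX\propto a_1^{2N-2}a_2^{2N-3}\,da_1\,da_2\,dA_{12}\,dU=a_1^{2N}a_2^{2N-2}\,d_LA\,dU,$$

where $d_LA$ is left Haar measure on the triangular group. With $d^*S$ the $GL(2)$-invariant measure, the substitution $S\to A^{-1}S(A^{-1})^{T}$ gives

$$\int e^{-\mathrm{tr}(ASA^T)}\,\eta^{N-1/2+iq}\Big(\frac\eta{S_{22}}\Big)^{1/2+ik}d^*S\;\propto\;a_1^{-N-i(q+k)}\,a_2^{-N+1-i(q-k)}.$$

The Iwasawa decomposition of $MU$ gives $\|MX\|=\|A'A\|$, where $A'$ is upper triangular with diagonal $e^{H_1(MU)},e^{H_2(MU)}$. Substituting $A\to A'^{-1}A$, we obtain

$$\widehat B\propto\int dU\,e^{[i(q+k)-N]H_1+[i(q-k)-N+1]H_2}.$$

From now on $\xi=(i(k+q),i(k-q))$ has two components. By (10) and Weyl invariance, the last integral is $\varphi^0_{(\xi,N-2,\dots,1)}$.

The constant is fixed at $M=1$, where $B=2^N\int_0^\infty r^{N-1}e^{-r(u+v)}dr/\Gamma(N)$. We use the two classical integrals

$$\int_1^\infty e^{-ru}P_k(u)\,du=\sqrt{\frac2{\pi r}}\,K_{ik}(r),\qquad\int_0^\infty r^{N-2}K_{ik}(r)K_{iq}(r)\,dr=\frac{2^{N-4}\,\Gamma_{N-1}(\xi)}{(N-2)!}.$$

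The resulting transform is integrable and $B$ is continuous and square integrable, so Mehler–Fock inversion holds pointwise:

$$B=\iint\frac{4^N\,\Gamma_{N-1}(\xi)}{8\pi\,(N-1)!\,(N-2)!}\;\varphi^0_{(\xi,N-2,\dots,1)}\;P_k(u)P_q(v)\,d\nu(k)\,d\nu(q).\tag{14}$$

**The average.** Apply (12) to the spherical function in (14), for generic $k,q$. The coefficient vanishes if the entry $1$ is lowered. It also vanishes if an entry $r$ is raised while $r+1$ is lowered. Hence all the integer entries are raised.

The factors containing only those entries multiply to $\prod_{r=1}^{N-2}\frac{r+1}{2r}\cdot\frac{2r}{r+1}=1$. The factors coupling them to $\xi$ telescope, and

$$h\,\varphi^0_{(\xi,N-2,\dots,1)}=D\Big[\frac{y+N-1}{2y}\Big]\varphi^1_{(\xi,N-1,\dots,2)}.\tag{15}$$

Apply (12) again, now with $m=1$. The surviving terms lower the entries $r\le j$ and raise the entries $r>j$, for some $j=1,\dots,N-1$. The integer entries become $\rho^{(j)}$, which is $\rho$ with $j$ and $j+1$ deleted. The coupling factors telescope to $(y+N)c_j(y)/2$, so

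$$h\,\varphi^1_{(\xi,N-1,\dots,2)}=\sum_{j=1}^{N-1}b_j\,D\Big[\frac{y+N}2\,c_j(y)\Big]\varphi^0_{(\xi,\rho^{(j)})}.\tag{16}$$

Here $b_j$ collects the factors containing only integer entries. Directly, $b_1=\prod_{r=2}^{N-1}\frac r{r+2}=\frac6{N(N+1)}$. Reversing the sign attached to the entry $j+1$ gives

$$\frac{b_{j+1}}{b_j}=\frac{(j+2)(N-j-1)}{2j+1}\cdot\frac{2j+3}{j(N+j+1)},$$

and therefore

$$b_j=j(j+1)(2j+1)\,\frac{(N-2)!\,(N-1)!}{(N-1-j)!\,(N+j)!}.\tag{17}$$

Now multiply (14) by $h^2$ and average. The average passes under the integral because $|\varphi^0_{(\xi,N-2,\dots,1)}|\le1$ and $\langle h^2\rangle<\infty$. By (11), $\langle\varphi^0_{(\xi,\rho^{(j)})}\rangle$ is the exponential in (3). The identity

$$\Gamma_n(\xi)\prod_{i=1,2}\frac{\epsilon_i\xi_i+n}2=\Gamma_{n+1}(\xi+\epsilon),$$

used for $n=N-1$ and then $n=N$, converts the operators in (15) and (16) into $D_0$ and $D_j$ acting on $\Gamma_{N+1}$ times that exponential. Together with (17), this gives the weight (4) and proves (5).

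## ANALYSIS OF THE DISTRIBUTIONS

**A uniform bound.** We have $|\Gamma(a)|\le\Gamma(\mathrm{Re}\,a)$ for $\mathrm{Re}\,a>0$, and $(N-1-j)!(N+j)!\ge(N-1)!\,N!$. Stirling's formula then shows that $R_j$ is bounded on $|\mathrm{Re}\,\xi_i|\le5/2$, uniformly in $N$ and $j$. It also gives $R_j\to1$ for fixed $j$ and $\xi$.

Each $D[c]$ preserves invariance under signed permutations of $\xi$, and an invariant function cannot have a simple pole on a reflection line. Thus $D_jf_j$ is holomorphic for $|\mathrm{Re}\,\xi_i|<2$, and $D_0D_jf_j$ is holomorphic for $|\mathrm{Re}\,\xi_i|<1$.

On the complex line $\xi+\sigma(1,2)$, choose a circle $|\sigma|=\text{const}\le1/4$ that stays a fixed distance from the finitely many zeros of the denominators. The maximum principle gives

$$|D_0D_jf_j|\le C_t\,e^{-t(k^2+q^2)/3-tj^2/2},\tag{18}$$

with $C_t$ independent of $N$ and $j$. This justifies the differentiations and limits under the integral sign below.

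**Finite $N$.** We begin with the isotropic average of [4], kept at finite $N$. If $e_n$ are independent unit exponential variables, then $T_a$ is distributed as $\sum e_n\tau_n/\sum e_n$. This ratio is independent of the Gamma variable $\sum e_n$. Setting $v=1$ in (5), we get

$$\langle(1+zT_a)^{-N}\rangle=\Big\langle\prod_n(1+z\tau_n)^{-1}\Big\rangle=\int W(k)\,P_k(1+2z)\,d\nu(k).\tag{19}$$

Moreover, $I_{ab}$ is $T_a$ times an independent $\mathrm{Beta}(1,N-1)$ variable, whose $n$th moment is $n!/(N)_n$. Here $(N)_n=N(N+1)\cdots(N+n-1)$. Put $a=\frac12+ik$ and expand $P_k(1+2z)={}_2F_1(a,\bar a;1;-z)$. The $n$th moment of $T_a$ (for $N'=1$) or of $I_{ab}$ (for $N'=N$) is then

$$\int W(k)\,\frac{(a)_n(\bar a)_n}{(N)_n(N')_n}\,d\nu(k).\tag{20}$$

The complex beta density

$$\beta_{a,N}(s)=\frac{\Gamma(N)\,s^{a-1}(1-s)^{N-a-1}}{\Gamma(a)\Gamma(N-a)}$$

has moments $(a)_n/(N)_n$. Its $L^1(0,1)$ norm is at most $\cosh\pi k$ for every $N\geq 1$, because $\Gamma(r)/|\Gamma(r+ik)|$ decreases with $r$.

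Take the multiplicative convolution of $\beta_{a,N}$ and $\beta_{\bar a,N'}$, and integrate it against $W\,d\nu$. By (18) this is a finite measure on $[0,1]$, and its moments are (20). Such a measure is determined by its moments, so it is the required law. Euler's integral for ${}_2F_1$, together with $\Gamma(a)\Gamma(\bar a)=\pi/\cosh\pi k$, puts its density in the form (6).

**Thick waveguides.** After rescaling by $N$, $\beta_{a,N}$ converges in $L^1$ to $s^{a-1}e^{-s}/\Gamma(a)$. The convolution of this limit with $\beta_{\bar a,1}$ is

$$\pi^{-3/2}\cosh(\pi k)\,s^{-1/2}e^{-s/2}K_{ik}(s/2),$$

and its convolution with its own complex conjugate is

$$2\pi^{-1}\cosh(\pi k)\,s^{-1/2}K_{2ik}(2\sqrt s).$$

Dominated convergence gives (7). The function $\sqrt{2r/\pi}\,e^rK_{ik}(r)$ has modulus at most $1$ and tends to $1$ as $r\to\infty$. This gives (8), apart from the positivity of $C$.

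To prove positivity, order the eigenvalues as $\lambda_1<\lambda_2<\cdots$. In (1), every interaction term in the drift of $\lambda_1$ is negative. The one-dimensional comparison theorem [18], applied from an arbitrarily small initial time, bounds $\lambda_1$ above by the single-mode process $\lambda^{(1)}$. Hence, for all $N$,

$$\Pr\Big(\sum e_n\tau_n>s\Big)\ge\langle e^{-s(1+\lambda_1)}\rangle\ge e^{-s}\langle e^{-s\lambda^{(1)}}\rangle .$$

The variable $\sum e_n\tau_n$ has the same limit law as $NT_a$. Letting $N\to\infty$ and then $s\to\infty$ shows that $C$ is at least the density of $\lambda^{(1)}$ at zero. That density is $2\int e^{-t(k^2+1/4)}d\nu(k)>0$.

To bound $p_I$, let $Q=(1+\lambda_1)(1+\lambda_2)$. Dropping the negative interactions with higher eigenvalues gives $\mathcal LQ\le5Q$, so $\langle Q\rangle\le e^{5t}$. Thus (19) is at most $\min(1,e^{5t}z^{-2})$ for every $N$. In the limit, (19) is the Laplace transform of $p_T$, and its integral over $z>0$ equals $\int p_T(r)\,dr/r$. Therefore

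$$p_I(s)=\int_0^\infty e^{-s/r}\,p_T(r)\,\frac{dr}r\le2e^{5t/2}.$$

## ANALYSIS OF THE MOMENTS

Equation (20) gives every moment of the intensity and the transmission without fitted parameters. For the variables normalized to unit mean, the ratio of moments is

$$\frac{\langle I_{ab}^n\rangle/\langle I_{ab}\rangle^n}{\langle T_a^n\rangle/\langle T_a\rangle^n}=n!\prod_{r=0}^{n-1}\frac N{N+r}.\tag{21}$$

This ratio follows from isotropy alone, and we do not claim it as new. It lies below $n!$ for $n\geq2$, as do the ratios reported in [2], and it tends to the value $n!$ of [4] as $N\to\infty$. For thick waveguides, (8) shows that the $n$th moments of $NT_a$ and $N^2I_{ab}$ grow as $C\,(n-1)!$ and $C\,n!\,(n-1)!$.

For the conductance, put $\kappa=k^2+\frac14$, $\kappa'=q^2+\frac14$ and $g_2=\sum\tau_n^2$. Let a bar denote integration against $w\,d\nu(k)\,d\nu(q)$. Insert $u=1+2\varepsilon$ and $v=1+2\varepsilon'$ in (5), so that

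$$z_++z_-=2(\varepsilon+\varepsilon'+2\varepsilon\varepsilon'),\qquad z_+z_-=(\varepsilon-\varepsilon')^2.$$

The coefficients of $\varepsilon$, $\varepsilon^2$ and $\varepsilon\varepsilon'$ give

$$\langle g\rangle=\overline\kappa,\qquad\langle g^2+g_2\rangle=\tfrac12\overline{\kappa(\kappa+2)},\qquad\langle g^2+3g_2-2g\rangle=\overline{\kappa\kappa'}.$$

For every $N$ and $L$, then,

$$\langle g\rangle=\overline\kappa,\qquad\langle g^2\rangle=\tfrac34\overline{\kappa^2}+\tfrac12\overline\kappa-\tfrac12\overline{\kappa\kappa'}.\tag{22}$$

We close by outlining a consistency check, on which none of the results above depends. Shifting the contours by one unit transfers each $D[c]$ to the other factor in the integrand, where it acts as $D[c(-1-y)]$. The residues leave a single integral and a point term. The point term has weight $f_1(1,2)=1$, as normalization requires. For the mean conductance the outcome is

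$$\begin{aligned}\langle g\rangle={}&\pi\int\tanh^2(\pi q)\,f_1(2iq,2)\,dq\\&+4\sum_{j=1}^{N-1}j(j+1)(2j+1)\iint\frac{[j^2+(j+1)^2+2k^2+2q^2]\,f_j(\xi)\,d\nu(k)\,d\nu(q)}{\prod_\pm[j^2+(k\pm q)^2]\,[(j+1)^2+(k\pm q)^2]}.\end{aligned}$$

For $N\to\infty$ this is the sigma-model formula of [10], apart from the spin factor $2$. Its leading term for small $t$ is $2/t\simeq Nl/L$, which is Ohm's law.
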